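\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{con}[Thm]{Construction}

\newcommand{\ar}{\mathcal{R}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\eh}{\mathcal{H}}
\newcommand{\jay}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\wv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\wz}{\mathbf{z}}
\newenvironment{thmenumerate}{\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=10mm]}{\end{enumerate}}

\begin{document}
\title{On completely simple minimal ideals in pseudo-finite monoids}
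\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semigroup is right pseudo-finite if its universal right congruence has a finite generating set from which every pair can be derived in a bounded number of steps. Gould, Miller, Quinn-Gregson and Ru\v{s}kuc proved that a right pseudo-finite monoid has a completely simple minimal ideal when it is orthodox, completely regular or right reversible, and that in general it may have no minimal ideal. We show that a right pseudo-finite monoid has a completely simple minimal ideal if and only if it is $E$-inversive and has an $E$-solid ideal. We also determine all varieties of monoids in which right pseudo-finiteness forces a minimal ideal: they are those that omit the six-element monoid $A_2^1$, and in them the minimal ideal is always completely simple. The same monoid is the only obstruction for e-varieties of regular semigroups and for locally finite varieties of semigroups. Finally, we prove that for arbitrary varieties of semigroups no list of finite obstructions exists.
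\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Right pseudo-finiteness asks that any two elements of a semigroup can be linked by boundedly many elementary steps, each of which exchanges one left factor for another from a fixed finite set. The left-handed version of this condition first appeared in the work of White \cite{White} on finitely generated ideals in Banach algebras. A pseudo-finite group is finite, whereas every monoid with a zero is pseudo-finite. This suggests that the condition is governed by what happens at the bottom of the ideal structure.

Dandan, Gould, Quinn-Gregson and Zenab \cite{Dandan} found a completely simple minimal ideal in every pseudo-finite semigroup that is inverse or completely regular, and asked whether one always exists. Miller \cite[Remark 7.3]{Miller} observed that a Baer--Levi semigroup is a counterexample. The question was then studied in depth by Gould, Miller, Quinn-Gregson and Ru\v{s}kuc \cite{GMQR}, whose paper is our starting point. They obtained a completely simple minimal ideal in right pseudo-finite monoids that are orthodox, that are $\jay$-trivial with local zeros, or that are right reversible \cite[Theorems 5.10, 5.13 and 5.21]{GMQR}, with a separate argument for each class. They also built pseudo-finite monoids with no minimal ideal, among them regular, periodic and $\jay$-trivial ones. The later articles \cite{East1,East2} compute diameters of particular semigroups; we know of no work that enlarges the list of classes in \cite{GMQR}.

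Our purpose is to locate the boundary between these positive and negative results. We do so in two ways. The first is structural: a right pseudo-finite monoid has a completely simple minimal ideal \emph{if and only if} it is $E$-inversive and has an $E$-solid ideal (Theorem~\ref{thm:main}). No regularity is assumed, and the inverse, completely regular, orthodox and $\jay$-trivial cases above all follow. A local version of the argument covers right pseudo-finite semigroups that are locally inverse or, more generally, regular and locally $E$-solid.

The second is equational. Let $A_2$ be the five-element completely $0$-simple semigroup that is not orthodox. We prove that a right pseudo-finite semigroup satisfying \emph{any} identity that fails in $A_2$ has a completely simple minimal ideal (Theorem~\ref{thm:identity}). The commutative law is one such identity, and the result is best possible for monoids: in a variety of monoids, every right pseudo-finite member has a minimal ideal if and only if the variety omits $A_2^1$ (Theorem~\ref{thm:monoidvar}). The same classification holds for e-varieties of regular semigroups and for locally finite varieties of semigroups (Theorem~\ref{thm:evar}). One would like it to hold for all varieties of semigroups, but we show that it does not, and that no other collection of forbidden finite semigroups can take the place of $A_2^1$ (Corollary~\ref{cor:nolist}).

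Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:right} we give a criterion for a right pseudo-finite monoid to have a minimal right ideal, on which all our positive results depend. Section~\ref{sec:csmi} verifies this criterion under the hypotheses described above. Examples are constructed in Section~\ref{sec:con}, and the classification theorems are proved in Section~\ref{sec:var}. The questions that we have not settled are recorded in Section~\ref{sec:open}.

\section{Preliminaries: Ideals, Idempotents and Identities}\label{sec:prelim}

We follow \cite{Howie} for Green's relations and Rees matrix semigroups $\mathcal{M}[T;I,J;P]$. The monoid $S^1$ is obtained from a semigroup $S$ by adjoining a new identity, and $E(S)$ is the set of idempotents of $S$. Statements from \cite{GMQR} are numbered as in the arXiv version.

\subsection{Pseudo-finiteness and minimal ideals}

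For $X\subseteq S$, an \emph{$X$-sequence of length $n$} from $a$ to $b$ is a list of equalities
\[a=x_1s_1,\quad y_1s_1=x_2s_2,\quad\dots,\quad y_ns_n=b\qquad(x_i,y_i\in X,\ s_i\in S^1),\]
where length $0$ means that $a=b$. When $X$ is understood, we say that $a$ is \emph{within $n$ steps} of $b$ if there is such a sequence of length at most $n$. The semigroup $S$ is \emph{right pseudo-finite} if, for some finite $X$ and some $n$, any two elements are within $n$ steps of each other. Since sequences can be reversed and concatenated, it is enough that every element is within a bounded number of steps of some element of $X$.

\begin{Lem}[{\cite[Proposition 3.3 and Lemmas 3.8, 3.12, 3.13]{GMQR}}]\label{lem:basic}
Let $S$ be a right pseudo-finite semigroup. Then:
\begin{thmenumerate}
\item $S=XS^1$ for some finite $X\subseteq S$;
\item $S^1$ and all homomorphic images of $S$ are right pseudo-finite;
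\item if $S$ is a group, then $S$ is finite.
\end{thmenumerate}
\end{Lem}

A minimal right ideal $R$ is a right simple semigroup, that is, $aR=R$ for all $a\in R$, and it is contained in every ideal. A semigroup has a completely simple minimal ideal exactly when it has both a minimal right ideal and a minimal left ideal \cite{Clifford}. The minimal ideal of $S^1$, if it exists, is that of $S$. We shall use the following standard consequence.

\begin{Lem}\label{lem:idempotent}
If a minimal right ideal of a monoid $S$ contains an idempotent $e$, then $S$ has a completely simple minimal ideal.
\end{Lem}

\begin{proof}
The right ideal in question is $eS$. Every $a\in eSe$ satisfies $aS=eS$, and so has a right inverse in the monoid $eSe$. Hence $eSe$ is a group. Thus $e\in Sese\subseteq Sse$ for every $s\in S$, which shows that $Se$ is a minimal left ideal.
\end{proof}

\subsection{Conditions on idempotents}

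A \emph{weak inverse} of $a\in S$ is an element $z$ with $zaz=z$; in this case $az$ and $za$ are idempotents. The semigroup $S$ is \emph{$E$-inversive} if every element has a weak inverse. Then every one-sided ideal contains an idempotent. Conversely, if $e=sat$ is an idempotent then $tes$ is a weak inverse of $a$, so $S$ is $E$-inversive as soon as every two-sided ideal contains an idempotent. Regular semigroups and periodic semigroups are $E$-inversive.

For $e,f\in E(S)$ we have $e\,\el\,f$ if and only if $ef=e$ and $fe=f$, and dually for $\ar$. In particular, these relations between idempotents are the same in any subsemigroup containing them.

\begin{Def}
A semigroup $S$ is \emph{$E$-solid} if, whenever $e,f,g\in E(S)$ satisfy $e\,\el\,f\,\ar\,g$, there exists $h\in E(S)$ with $e\,\ar\,h\,\el\,g$. It is \emph{locally $E$-solid} if the monoid $eSe$ is $E$-solid for every $e\in E(S)$.
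\end{Def}

These notions are usually applied to regular semigroups, but we do not require regularity. Completely regular semigroups are $E$-solid, since all their $\eh$-classes contain idempotents. So are $\ar$-trivial semigroups (take $h=e$), $\el$-trivial semigroups (take $h=g$), and semigroups whose idempotents form a subsemigroup (take $h=eg$).

\subsection{The semigroup $A_2$}

Let $A_2=\{(i,j):i,j\in\{1,2\}\}\cup\{0\}$, where $0$ is a zero and
\[(i,j)(k,l)=\begin{cases}0&\text{if }j=k=2,\\(i,l)&\text{otherwise.}\end{cases}\]
This semigroup is regular, is not $E$-solid, and has no identity element.

An identity fails in $A_2$ if its two sides begin with different letters or end with different letters, because $A_2$ contains two-element left zero and right zero semigroups. It also fails if some two-letter word $xy$ is a factor of exactly one side. To see this, send each letter $z$ to $(i_z,j_z)$, where $i_z=2$ only for $z=y$ and $j_z=2$ only for $z=x$. It will be convenient to have such identities in a normal form.

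\begin{Lem}\label{lem:normalform}
If a semigroup satisfies an identity that fails in $A_2$, then it satisfies an identity $\wu=\wv$ in two letters $a,b$, where both words begin with $a$, and $b^2$ is a factor of $\wv$ but not of $\wu$.
\end{Lem}

\begin{proof}
Evaluate words over $\{a,b\}$ in $A_2$ by $a\mapsto(1,1)$ and $b\mapsto(2,2)$. Every element of $A_2$ is the value of a word, and a word has value $0$ precisely when it has $b^2$ as a factor. Take a substitution under which the given identity fails, and replace each letter by a word whose value is the element substituted for that letter. This gives a consequence of the identity whose two sides have different values. If neither value is $0$, they differ in the first or in the second coordinate. Multiplying both sides by $b$, on the left or on the right respectively, then makes exactly one value $0$. Finally, multiply both sides on the left by $a$.
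\end{proof}

\section{Minimal Right Ideals}\label{sec:right}

For elements $t,y$ of a monoid $S$, put $[t:y]=\{m\in S:ym=t\}$. We need a weakening of the absorbing sets of \cite[Section 5]{GMQR}, in which the equality $v=ua$ is replaced by $v\leq_{\ar}ua$.

\begin{Def}
A subset $A$ of a monoid $S$ is \emph{$\ar$-absorbed} if there is a finite set $V\subseteq S$ such that for each $a\in A$ there are $u,v\in V$ with $v\in uaS$. We call $V$ a \emph{witness} for $A$.
\end{Def}

Finite sets are $\ar$-absorbed, as are finite unions of $\ar$-absorbed sets. The induction in the next proof is modelled on those in \cite[Proposition 3.3 and Theorem 5.21]{GMQR}.

\begin{Thm}\label{thm:criterion}
For a right pseudo-finite monoid $S$, the following are equivalent:
\begin{thmenumerate}
\item $S$ has a minimal right ideal;
\item the set $x[t:y]$ is $\ar$-absorbed for all $x,y,t\in S$;
\item $S$ is $\ar$-absorbed.
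\end{thmenumerate}
\end{Thm}

\begin{proof}
(1)$\Rightarrow$(2). If $vS$ is a minimal right ideal, then $v\in vaS$ for all $a\in S$. So $\{v\}$ is a witness for every subset of $S$.

(2)$\Rightarrow$(3). Let $X$ be a finite set as in the definition of right pseudo-finiteness, and let $B_k$ consist of the elements within $k$ steps of $1$. Since $S=B_n$ for some $n$, it suffices to show that each $B_k$ is $\ar$-absorbed. This is clear for $B_0=\{1\}$. Suppose that $V$ is a witness for $B_k$. By (2), the finite union
\[A=\bigcup_{x,y\in X}\ \bigcup_{u,v\in V}x[v:uy]\]
has a witness $W$. Let $a\in B_{k+1}\setminus B_k$. Then $a=xs$ and $ys\in B_k$ for some $x,y\in X$ and $s\in S$. Choose $u,v\in V$ and $q\in S$ with $uysq=v$. Then $sq\in[v:uy]$, so $aq\in A$. Hence there are $u',v'\in W$ with $v'\in u'aqS\subseteq u'aS$. Thus $V\cup W$ is a witness for $B_{k+1}$.

(3)$\Rightarrow$(1). Let $V$ be a witness for $S$, and for $a\in S$ put
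\[\Lambda(a)=\{(u,v)\in V\times V:v\in uaS\}.\]
These sets are finite and non-empty, and $\Lambda(as)\subseteq\Lambda(a)$ for all $a,s\in S$. Choose $a$ with $|\Lambda(a)|$ as small as possible, so that $\Lambda(as)=\Lambda(a)$ for all $s$. Take $(u,v)\in\Lambda(a)$ and write $v=uaq$. For every $s\in S$ we have $(u,v)\in\Lambda(aqs)$, that is, $v\in uaqsS=vsS$. Therefore $vS$ is a minimal right ideal.
\end{proof}

\begin{Rem}
Condition (2) is immediate if all the sets $[t:y]$ are finite. It is also immediate if $S$ is right reversible, since $ux=vy$ gives $uxm=vt$ for all $m\in[t:y]$. In these two cases more precise conclusions are already known \cite[Proposition 3.3 and Theorem 5.21]{GMQR}. The gain in Theorem~\ref{thm:criterion} is that (2) can hold when $Sx$ and $Sy$ are disjoint and $x[t:y]$ is infinite.
\end{Rem}

\section{Completely Simple Minimal Ideals}\label{sec:csmi}

\subsection{$E$-solid ideals}

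We begin by verifying a strong form of condition (2) of Theorem~\ref{thm:criterion}. Pseudo-finiteness is not needed for this step.

\begin{Prop}\label{prop:solid}
Let $S$ be an $E$-inversive monoid with an $E$-solid ideal $I$. For all $x,y,t\in S$ there exists $u\in S$ such that $ux\in uxmS$ for every $m\in[t:y]$.
\end{Prop}

\begin{proof}
Let $x'$ be a weak inverse of $x$, and let $f$ be the idempotent $x'x$. Choose an idempotent $e$ in the right ideal $tI$, choose a weak inverse $z$ of $eyf$, and put $w=yfze$. (This is the familiar recipe for an element of a sandwich set.) Then $w$ is an idempotent of $I$, and
\[w=we\in wtS,\qquad w=w^2\in wyfS.\]
Put $r=wy$ and $u=rx'$. Then $wr=r$ and $ux=rf$.

Let $m\in[t:y]$. Since $rm=wt$, there are $q_1,q_2\in S$ with $rmq_1=rfq_2=w$. The elements $s_1=mq_1w$ and $s_2=fq_2w$ satisfy
\[rs_1=rs_2=rfs_2=w.\]
Consider the following elements of $I$:
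\[e_1=s_1r,\qquad e_2=s_2r,\qquad e_3=s_2rf.\]
The displayed equalities and $wr=r$ give $e_ie_j=e_i$ for $i,j\in\{1,2\}$, and $e_ie_j=e_j$ for $i,j\in\{2,3\}$. So these are idempotents with $e_1\,\el\,e_2\,\ar\,e_3$. As $I$ is $E$-solid, there is an idempotent $h$ with $e_1\,\ar\,h\,\el\,e_3$, whence $e_3=e_3h=e_3e_1h$. Now $re_3=wrf=rf$, and therefore
\[ux=rf=re_3e_1h=rfs_1rh\in rfmS=uxmS.\qedhere\]
\end{proof}

\begin{Thm}\label{thm:main}
For a right pseudo-finite monoid $S$, the following are equivalent:
\begin{thmenumerate}
\item $S$ has a completely simple minimal ideal;
\item $S$ is $E$-inversive and has an $E$-solid ideal.
\end{thmenumerate}
\end{Thm}

\begin{proof}
(1)$\Rightarrow$(2). The minimal ideal is $E$-solid, and its idempotents lie in every ideal.

(2)$\Rightarrow$(1). With $u$ as in Proposition~\ref{prop:solid}, the set $\{u,ux\}$ is a witness for $x[t:y]$. By Theorem~\ref{thm:criterion}, $S$ has a minimal right ideal. This contains an idempotent because $S$ is $E$-inversive, so Lemma~\ref{lem:idempotent} applies.
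\end{proof}

Neither half of (2) can be omitted, as the regular and the $\jay$-trivial examples in \cite[Corollary 8.4 and Proposition 8.5]{GMQR} show.

\begin{Cor}
Let $S$ be a right pseudo-finite $E$-inversive monoid. If $S$ is completely regular, $\ar$-trivial or $\el$-trivial, or if $E(S)$ is a subsemigroup, then $S$ has a completely simple minimal ideal.
\end{Cor}

This includes orthodox monoids. It also includes \cite[Theorem 5.13]{GMQR}, since a monoid in which every element has a local zero is $E$-inversive. In the orthodox case, \cite[Theorem 5.10]{GMQR} shows in addition that the subgroups of the minimal ideal are finite. The argument given there extends as follows. Recall that a \emph{rectangular group} is a direct product $L\times G\times R$ of a left zero semigroup, a group and a right zero semigroup; these are exactly the orthodox completely simple semigroups.

\begin{Lem}\label{lem:rectangular}
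If the minimal ideal $K$ of a right pseudo-finite monoid $S$ is a rectangular group, then the maximal subgroups of $K$ are finite.
\end{Lem}

\begin{proof}
Let $e\in E(K)$. We have $keh=kh$ for all $k,h\in K$, and so $(ese)(ete)=(es)e(te)=este$ for all $s,t\in S$. Thus $s\mapsto ese$ is a homomorphism from $S$ onto the group $H_e$, which is finite by Lemma~\ref{lem:basic}.
\end{proof}

It is asked in \cite[Section 9]{GMQR} which simple semigroups occur as minimal ideals of right pseudo-finite semigroups. We can now answer this for orthodox simple semigroups.

\begin{Cor}\label{cor:whichsimple}
An orthodox simple semigroup $K$ is the minimal ideal of a right pseudo-finite monoid if and only if it is a rectangular group with finite maximal subgroups.
\end{Cor}

\begin{proof}
If $K$ is the minimal ideal of a right pseudo-finite monoid $S$, then $K$ is $E$-solid and every ideal of $S$ contains the idempotents of $K$. Theorem~\ref{thm:main} and Lemma~\ref{lem:rectangular} give the conclusion.

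Conversely, let $K=L\times G\times R$ with $G$ finite, and let $\mathcal{T}_R$ be the full transformation monoid on $R$. The disjoint union $S=\mathcal{T}_R\cup K$ is a monoid with minimal ideal $K$ under the rules $\alpha(l,g,r)=(l,g,r)$ and $(l,g,r)\alpha=(l,g,r\alpha)$. Fix $l\in L$ and $r_1,r_2\in R$, distinct if $|R|>1$, and let $X=\{1\}\cup(\{l\}\times G\times\{r_1,r_2\})$. Each $s\in S$ is within one step of $(l,1_G,r_1)s$, which has the form $(l,g,r)$. Choosing $\alpha$ with $r_1\alpha=r_1$ and $r_2\alpha=r$, we see that $(l,g,r)$ is within one step of $(l,g,r_1)\in X$.
\end{proof}

\subsection{Locally $E$-solid semigroups}

For a semigroup without identity, Lemma~\ref{lem:basic}(1) carries additional information. It allows us to impose $E$-solidity only on the local submonoids.

\begin{Thm}\label{thm:local}
Let $S$ be a right pseudo-finite semigroup that is $E$-inversive and locally $E$-solid. Suppose that
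\begin{equation}\label{eq:nil}
\text{for each finite $X\subseteq S$ there exists $k\geq1$ with }X^k\subseteq S^1E(S)S^1.
\end{equation}
Then $S$ has a completely simple minimal ideal.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:basic}, the monoid $S^1$ is right pseudo-finite and $S=XS^1$ with $X$ finite. Iterating this equality gives $S=X\cup\dots\cup X^{k-1}\cup X^kS^1$. By \eqref{eq:nil}, therefore, $S^1$ is the union of a finite set and finitely many sets $ceS^1$, where $c\in S^1$ and $e\in E(S)$. Let $x,y,t\in S^1$. To verify condition (2) of Theorem~\ref{thm:criterion} for $S^1$, it is enough to show that $x\bigl([t:y]\cap ceS^1\bigr)$ is $\ar$-absorbed for each such $c$ and $e$.

The monoid $M=eSe$ is $E$-solid. It is also $E$-inversive, for if $z$ is a weak inverse of $a\in M$ then so is $eze$. Apply Proposition~\ref{prop:solid} in $M$ to the elements
\[\bar x=exce,\qquad \bar y=eyce,\qquad \bar t=ete,\]
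obtaining $u\in M$. If $m=cen\in[t:y]$, then $\bar m=ene$ satisfies $\bar y\bar m=\bar t$. Hence
\[u\bar x\in u\bar x\bar mM=uxmeM\subseteq uxmS^1,\]
and $\{u,u\bar x\}$ is the required witness. So $S^1$ has a minimal right ideal. It contains an idempotent, and Lemma~\ref{lem:idempotent} completes the proof.
\end{proof}

Regular semigroups satisfy \eqref{eq:nil} with $k=1$, which gives:

\begin{Cor}
Every right pseudo-finite regular locally $E$-solid semigroup has a completely simple minimal ideal. In particular, this holds for locally inverse and locally orthodox semigroups.
\end{Cor}

\subsection{Identities}

We now drop all assumptions on idempotents. The next lemma will supply one. It can be deduced from the theorem of Jones \cite{Jones} that a right simple semigroup without idempotents is a union of copies of $\langle a,b\mid a^2b=a\rangle$, but a direct proof is short.

\begin{Lem}\label{lem:free}
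A right simple semigroup $R$ without idempotents contains a free subsemigroup of rank $2$.
\end{Lem}

\begin{proof}
If $xz=z$ in $R$, then writing $x=zs$ gives $x^2=xzs=zs=x$, which is impossible. Consequently,
\begin{equation}\label{eq:powers}
x^kz\neq x^lz\qquad\text{for all $x,z\in R$ and all distinct $k,l\geq0$.}
\end{equation}
Fix $a\in R$, choose $b$ with $a^2b=a$, and put $c=ab$. Then $ac=a$, and $a^{n+1}b=a^n$ for $n\geq1$. Hence, if $\ww$ is a word in $b$ and $c$ with $k$ occurrences of $b$, then $a^n\ww=a^{n-k}$ for all $n>k$.

We claim that $b$ and $c$ are free generators. If not, there are distinct words $\ww,\ww'$ in $b$ and $c$, possibly empty, with $\ww z=\ww'z$ for some $z\in R$. Choose them with least total length. They do not end in the same letter, as that letter could be absorbed into $z$. Multiplying on the left by a large power of $a$ and using \eqref{eq:powers}, we find that $\ww$ and $\ww'$ contain the same number $k$ of occurrences of $b$. By \eqref{eq:powers} again, $k\neq0$. Write $\ww=\ww_1bc^l$ and $\ww'=\ww_1'bc^{l'}$. Then $l\neq l'$, since the last letters differ. Now $a^k\ww_1=a^k\ww_1'=a$, so multiplying $\ww z=\ww'z$ on the left by $a^k$ gives $c^{l+1}z=c^{l'+1}z$. This contradicts \eqref{eq:powers}.
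\end{proof}

\begin{Thm}\label{thm:identity}
Let $S$ be a right pseudo-finite semigroup. If some ideal $I$ of $S$ satisfies an identity that fails in $A_2$, then $S$ has a completely simple minimal ideal.
\end{Thm}

\begin{proof}
Passing to $S^1$, we may assume that $S$ is a monoid. Let $\wu=\wv$ be an identity of $I$ in the form given by Lemma~\ref{lem:normalform}. A word that begins with $a$ and avoids $b^2$ is a product of copies of $a$ and $ab$, so $\wu$ is such a product. Splitting $\wv$ at the first occurrence of $b^2$, we can write
\[\wv=\wv_0\,ab\,b\,\wv_1,\]
where $\wv_0$ is a product of copies of $a$ and $ab$, and $\wv_0$ and $\wv_1$ may be empty.

Fix $c\in I$, and let $x,y,t\in S$. For $m\in[t:y]$, make the substitution
\[a\mapsto cy,\qquad b\mapsto mcx.\]
Both elements belong to $I$. The value of $ab$ is $cymcx=ctcx$, which does not depend on $m$. Hence neither does the value $v$ of $\wu$, nor the value $v_0$ of $\wv_0$. Writing $v_1$ for the value of $\wv_1$, the identity yields
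\[v=v_0\,(ctcx)(mcx)\,v_1\in(v_0ctc)\,xm\,S.\]
Thus $\{v,v_0ctc\}$ is a witness for $x[t:y]$.

By Theorem~\ref{thm:criterion}, $S$ has a minimal right ideal $R$. Since $R\subseteq I$, the right simple semigroup $R$ satisfies the non-trivial identity $\wu=\wv$, and so has no free subsemigroup of rank $2$. By Lemma~\ref{lem:free} it contains an idempotent, and Lemma~\ref{lem:idempotent} applies.
\end{proof}

For instance, Theorem~\ref{thm:identity} applies to the identity $ababab=abbaab$. This holds in all commutative monoids and in all right zero semigroups with an identity adjoined, so monoids satisfying it need not be $E$-inversive or right reversible.

\section{Two Rees Matrix Constructions}\label{sec:con}

Our first construction is a variant of those in \cite[Remark 5.6 and Proposition 8.8]{GMQR}. What matters here is that it can be carried out inside a direct power of a small finite monoid.

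\begin{con}\label{con:power}
Let $(C,\gamma)$ be either the semilattice $Y=\{1,0\}$ with $\gamma=0$, or a multiplicatively written cyclic group $C_p$ of prime order $p$ with generator $\gamma$. Put
\[K(C)=\mathcal{M}\left[C;\{1,2\},\{1,2\};\begin{pmatrix}1&1\\1&\gamma\end{pmatrix}\right].\]
Let $T$ be the monoid of all sequences $t=(t_n)_{n\in\N}$ in $C$ with $t_n=1$ for all but finitely many $n$, and let $\varepsilon$ be its identity. Let $I\subseteq T$ consist of the sequences with all entries in $\{1,\gamma\}$. Define a $\{1,2\}\times I$ matrix $P$ by $p_{1,i}=\varepsilon$ and $p_{2,i}=i$, and put
\[M(C)=\mathcal{M}[T;I,\{1,2\};P]^1.\]
\end{con}

\begin{Prop}\label{prop:power}
The monoid $M(C)$ is regular and right pseudo-finite. Moreover:
\begin{thmenumerate}
\item $M(Y)$ embeds in a direct power of $A_2^1$ and has no minimal ideal;
\item $M(C_p)$ embeds in a direct power of $K(C_p)^1$, and its minimal ideal is completely simple with infinite maximal subgroups.
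\end{thmenumerate}
\end{Prop}

\begin{proof}
The monoid $T$ is regular, and if $t=tt't$ then $(i,t,j)(\varepsilon,t',1)(i,t,j)=(i,t,j)$. So $M(C)$ is regular.

Let $\alpha=(\varepsilon,\varepsilon,1)$, $\beta=(\varepsilon,\varepsilon,2)$ and $X=\{1,\alpha,\beta\}$. Each $s\in M(C)$ is within one step of $\alpha s$, which has the form $(\varepsilon,t,j)$. The equalities
\[\beta(i,t,j)=(\varepsilon,it,j),\qquad\alpha(i,t,j)=(\varepsilon,t,j)\]
show that a factor from $I$ can be removed from the middle coordinate in one step. Every $t\in T$ is a product of $|C|-1$ elements of $I$. Hence every element is within $|C|$ steps of $\alpha$ or $\beta$, and $M(C)$ is right pseudo-finite.

For $n\in\N$, map $1$ to $1$ and $(i,t,j)$ to $(k,t_n,j)$, where $k=1$ if $i_n=1$ and $k=2$ if $i_n=\gamma$. These maps are homomorphisms $M(C)\to K(C)^1$, and together they separate points. Since $T$ is an infinite group when $C=C_p$, this proves (2).

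For (1), note that $K(Y)$ embeds in $A_2\times A_2\times A_2$ by
\[(k,1,j)\mapsto\bigl((k,j),(k,1),(1,j)\bigr),\qquad(k,0,j)\mapsto\bigl(0,(k,1),(1,j)\bigr).\]
So $M(Y)$ embeds in a direct power of $A_2^1$. The sets $\{(i,t,j):t_n=0\}$, for $n\in\N$, are ideals of $M(Y)$ with empty intersection, and so there is no minimal ideal.
\end{proof}

The second construction is an instance of the ideal extension in \cite[Construction 7.1]{GMQR}, with the identity element removed. It is designed so that a shift does the work that the identity element did in $M(Y)$.

\begin{con}\label{con:shift}
Let $T=\{0,1,2,\dots\}$ under the operation $\max$, and let $\langle\sigma\rangle$ be an infinite monogenic semigroup. Put $I=T\times\Z$ and $J=\{0,1,2,\dots\}\cup\{\infty\}$. Let $\sigma$ act on the left of $I$ and on the right of $J$ by
\[\sigma(g,k)=(g,k-1),\qquad j\sigma=j+1,\]
where $\infty+1=\infty$. Define a $J\times I$ matrix $P$ over $T$ by
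\[p_{j,(g,k)}=\begin{cases}0&\text{if }j=k,\\g&\text{otherwise.}\end{cases}\]
Since $p_{j\sigma,i}=p_{j,\sigma i}$, the set $\Sigma=\langle\sigma\rangle\cup\mathcal{M}[T;I,J;P]$ is a semigroup under the rules $\sigma(i,t,j)=(\sigma i,t,j)$ and $(i,t,j)\sigma=(i,t,j\sigma)$.
\end{con}

\begin{Prop}\label{prop:shift}
The semigroup $\Sigma$ is right pseudo-finite, has no minimal ideal, and satisfies an identity that fails in $A_2^1$.
\end{Prop}

\begin{proof}
Let $o=(0,0)\in I$, $\alpha=(o,0,0)$, $\beta=(o,0,\infty)$ and $X=\{\sigma,\alpha,\beta\}$. As $\sigma$ acts bijectively on $I$, each $s\in\Sigma$ can be written as $\sigma s'$ with $s'\in\Sigma^1$. So $s$ is within one step of $\beta s'$, which has the form $(o,g,j)$. For $m=((g,0),0,j)$ we have $\beta m=(o,g,j)$ and $\alpha m=(o,0,j)$. If $j=\infty$, the latter element is $\beta$. Otherwise it equals $\alpha\sigma^j$, which is within one step of $\beta\sigma^j=\beta$. Thus every element is within three steps of $\beta$. The ideals $\{(i,t,j):t\geq n\}$ have empty intersection, so $\Sigma$ has no minimal ideal.

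Let $\ww=ababaabacaccacbca$, and consider the identity
\begin{equation}\label{eq:shift}
\ww\,bacb\,\ww=\ww\,abcb\,\ww.
\end{equation}
After deleting $c$, the right side contains $b^2$ and the left side does not. Hence \eqref{eq:shift} fails in $A_2^1$ under $a\mapsto(1,1)$, $b\mapsto(2,2)$, $c\mapsto1$.

Now substitute elements of $\Sigma$ for $a,b,c$, and let $D$ be the set of letters sent into $\mathcal{M}[T;I,J;P]$. If $D$ is empty, the two sides agree, because each letter occurs equally often in them. Suppose that $D$ is non-empty, and write the image of $\mu\in D$ as $((g_\mu,k_\mu),t_\mu,j_\mu)$. A word $\wz$ in the letters outside $D$ has value $\sigma^{\|\wz\|}$, where $\|\wz\|>0$ unless $\wz$ is empty. Both sides of \eqref{eq:shift} begin and end with $\ww$, which contains every letter. So their values have the same first coordinate and the same third coordinate. The middle coordinate of either side is the maximum of the numbers $t_\mu$ ($\mu\in D$) and the entries
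\begin{equation}\label{eq:entries}
p_{j_\lambda+\|\wz\|,\,(g_\mu,k_\mu)}\in\{0,g_\mu\},
\end{equation}
where $\lambda\wz\mu$ runs over the factors of that side with $\lambda,\mu\in D$ and with no letter of $D$ in $\wz$.

If $D=\{a,b,c\}$, these entries depend only on the set of two-letter factors. On each side this set consists of all two-letter words except $b^2$, so the sides agree.

Otherwise, we claim that for each $\mu\in D$ the word $\ww$ has two such factors $\lambda\wz\mu$ and $\lambda\wz'\mu$, with the same $\lambda$ and with $\|\wz\|\neq\|\wz'\|$. Indeed:
\begin{itemize}[leftmargin=*]
\item for $\mu=a$, take $aa$ together with $aba$ if $b\notin D$, and with $aca$ otherwise;
\item for $\mu=c$, take $cc$ together with $cac$ if $a\notin D$, and with $cbc$ otherwise;
\item for $\mu=b$, take $bab$ and $baab$ if $a\notin D$, and take $ab$ and $acb$ otherwise.
\end{itemize}
At most one of $j_\lambda+\|\wz\|$ and $j_\lambda+\|\wz'\|$ equals the integer $k_\mu$, so $g_\mu$ occurs among the entries \eqref{eq:entries}. Hence both sides have middle coordinate $\max\{t_\mu,g_\mu:\mu\in D\}$, and $\Sigma$ satisfies \eqref{eq:shift}.
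\end{proof}

\section{Varieties and E-varieties}\label{sec:var}

\subsection{Varieties of monoids}

We can now show that Theorem~\ref{thm:identity} accounts for every variety of monoids in which right pseudo-finiteness forces a minimal ideal.

\begin{Thm}\label{thm:monoidvar}
For a variety $\V$ of monoids, the following are equivalent:
\begin{thmenumerate}
\item every right pseudo-finite monoid in $\V$ has a completely simple minimal ideal;
\item every right pseudo-finite monoid in $\V$ has a minimal ideal;
\item $A_2^1\notin\V$;
\item $\V$ satisfies a semigroup identity in two letters $a,b$, exactly one side of which has $b^2$ as a factor.
\end{thmenumerate}
\end{Thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) follows from Proposition~\ref{prop:power}(1). An identity as in (4) fails in $A_2$, so (4)$\Rightarrow$(1) follows from Theorem~\ref{thm:identity}.

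(3)$\Rightarrow$(4). Suppose that $A_2$ satisfies every semigroup identity of $\V$. By Birkhoff's theorem, and since $\V$ is closed under direct products, $A_2$ is a homomorphic image of a subsemigroup $N$ of some $M\in\V$. As $A_2$ has no identity element, $1\notin N$, and the submonoid $N\cup\{1\}$ maps onto $A_2^1$. This contradicts (3). So some semigroup identity of $\V$ fails in $A_2$, and we apply Lemma~\ref{lem:normalform} to the free monoid of rank $2$ in $\V$.
\end{proof}

We can also say exactly when the stronger conclusion of \cite[Theorem 5.10]{GMQR} holds throughout a variety.

\begin{Cor}
Let $\V$ be a variety of monoids. Every right pseudo-finite monoid in $\V$ has a completely simple minimal ideal with finite maximal subgroups if and only if $\V$ contains neither $A_2^1$ nor any of the monoids $K(C_p)^1$ with $p$ prime.
\end{Cor}

\begin{proof}
Necessity follows from Proposition~\ref{prop:power}. For sufficiency, let $S\in\V$ be right pseudo-finite. By Theorem~\ref{thm:monoidvar}, its minimal ideal exists and has the form $\mathcal{M}[G;I,J;P]$ with $G$ a group. We may normalise $P$ so that $p_{1,i}=p_{j,1}=1_G$ for all $i$ and $j$. If some entry $g=p_{j,i}$ is not $1_G$, then the subsemigroup $\{1,i\}\times\langle g,g^{-1}\rangle\times\{1,j\}$ maps onto $K(C_p)$ for some prime $p$. Adjoining the identity of $S$ gives $K(C_p)^1\in\V$, a contradiction. So the minimal ideal is a rectangular group, and Lemma~\ref{lem:rectangular} applies.
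\end{proof}

\subsection{Classes of semigroups}

Orthodox semigroups and completely regular semigroups do not form varieties of semigroups. They do form \emph{e-varieties} in the sense of Hall \cite{Hall}, that is, classes of regular semigroups closed under homomorphic images, direct products and regular subsemigroups. The link between $E$-solidity and $A_2$ in this setting goes back to \cite{Hall}. We prove the version that we need.

\begin{Lem}\label{lem:pattern}
If a monoid $M$ is not $E$-solid, then $A_2^1$ is a homomorphic image of a submonoid of $M\times M$. This submonoid can be chosen to be regular if $M$ is regular.
\end{Lem}

\begin{proof}
By a \emph{triple} we mean idempotents $e\,\el\,f\,\ar\,g$, so that $ef=e$, $fe=f$, $fg=g$ and $gf=f$. We call $c=ge$ its \emph{product}. It lies in the monoid $fMf$, and one-sided inverses of $c$ are always taken in that monoid.

Start from a triple for which $E$-solidity fails, and suppose that its product $c$ has a right inverse $d$. Then $h=edg$ is an idempotent with $gh=g$ and $hg=h$, so $h\,\el\,g$. If $dc=f$, then also $he=e$ and $eh=h$, contrary to the choice of the triple. So $c$ is not a unit, and hence $d$ has no right inverse in $fMf$. Now $h\,\el\,g\,\ar\,f$ is a triple with product $fh=dg$. This product has no right inverse in $gMg$, because $dgs=g$ would give $d(gsf)=f$.

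In all cases, then, $M$ has a triple whose product has no right inverse. Dually, it has one whose product has no left inverse. Pairing these, we obtain a triple $e\,\el\,f\,\ar\,g$ in $M\times M$ whose product $c$ has neither a left nor a right inverse in $F=f(M\times M)f$.

Next we choose a subsemigroup $Q$ of $F$ with $c\in Q$ and $f\notin Q$. In general we take $Q=\{c^n:n\geq1\}$. If $M$ is regular, so is $F$, and we instead take
\[Q=\{cc',c'c\}\,F\,\{cc',c'c\},\]
where $c'$ is an inverse of $c$ in $F$. This contains $c$, and it omits $f$ because the idempotents $cc'$ and $c'c$ differ from $f$. It is regular: if $q\in k_1Fk_2$ with $k_1,k_2\in\{cc',c'c\}$, and $q=qq'q$ with $q'\in F$, then $q=q(k_2q'k_1)q$.

Let
\[N=\bigl\{\lambda q\rho:\lambda\in\{f,e\},\ q\in Q\cup\{f\},\ \rho\in\{f,g\}\bigr\}.\]
The product $\rho\lambda$ is $c$ when $(\rho,\lambda)=(g,e)$, and is $f$ otherwise. So $N$ is a subsemigroup. An element $n=\lambda q\rho$ determines $q=fnf$. When $q=f$ it also determines $\lambda$ and $\rho$, since then $gnf=c$ if and only if $\lambda=e$, and $fne=c$ if and only if $\rho=g$. We may therefore define a map $N\to A_2$ by sending $\lambda q\rho$ to $0$ when $q\in Q$, and
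\[f\mapsto(1,1),\qquad g\mapsto(1,2),\qquad e\mapsto(2,1),\qquad eg\mapsto(2,2).\]
The rule for $\rho\lambda$ shows that this is a surjective homomorphism. As $A_2$ has no identity, $1\notin N$, and $N\cup\{1\}$ maps onto $A_2^1$. Finally, if $q=qq'q$ with $q'\in Q\cup\{f\}\subseteq N$, then $(\lambda q\rho)q'(\lambda q\rho)=\lambda q\rho$. So $N$ is regular whenever $Q$ is.
\end{proof}

Recall that a semigroup with zero is \emph{nil} if every element has a power equal to zero.

\begin{Thm}\label{thm:evar}
Let $\V$ be either an e-variety of regular semigroups, or a variety of periodic semigroups whose nil members are locally finite (for example, a locally finite variety). Then the following are equivalent:
\begin{thmenumerate}
\item every right pseudo-finite semigroup in $\V$ has a completely simple minimal ideal;
\item every right pseudo-finite monoid in $\V$ has a minimal ideal;
\item $A_2^1\notin\V$.
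\end{thmenumerate}
\end{Thm}

\begin{proof}
Again (1)$\Rightarrow$(2) is trivial. The implication (2)$\Rightarrow$(3) follows from Proposition~\ref{prop:power}, since $M(Y)$ is a regular subsemigroup of a direct power of $A_2^1$.

(3)$\Rightarrow$(1). Let $S\in\V$ be right pseudo-finite. Being regular or periodic, $S$ is $E$-inversive. Each local submonoid $eSe$ belongs to $\V$, and so is $E$-solid by Lemma~\ref{lem:pattern}. In view of Theorem~\ref{thm:local}, it remains to check \eqref{eq:nil}, which is clear in the regular case. In the periodic case, let $T$ be the subsemigroup generated by a finite set $X$. The Rees quotient of $T$ by $T^1E(T)T^1$ is a finitely generated nil member of $\V$. It is therefore finite, and hence nilpotent. Thus $X^k\subseteq T^1E(T)T^1$ for some $k$.
\end{proof}

By Proposition~\ref{prop:shift}, the equivalence of (1) and (3) does not extend to all varieties of semigroups. In fact, the failure cannot be repaired by forbidding further finite semigroups.

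\begin{Cor}\label{cor:nolist}
There is no class $\mathcal{F}$ of finite semigroups such that a variety of semigroups satisfies condition \textup{(1)} of Theorem~\ref{thm:evar} exactly when it has no member in $\mathcal{F}$.
\end{Cor}

\begin{proof}
Suppose that $\mathcal{F}$ exists. The variety generated by $\Sigma$ does not satisfy (1), so it contains some $F\in\mathcal{F}$. The variety generated by $F$ is locally finite, and it omits $A_2^1$ by Proposition~\ref{prop:shift}. By Theorem~\ref{thm:evar} it satisfies (1), although it contains $F$.
\end{proof}

\begin{Rem}
The semigroup $\Sigma$ is $E$-inversive, since its ideal $\mathcal{M}[T;I,J;P]$ is periodic. It is locally $E$-solid by Lemma~\ref{lem:pattern} and Proposition~\ref{prop:shift}. So hypothesis \eqref{eq:nil} cannot be removed from Theorem~\ref{thm:local}.
\end{Rem}

\section{Open Problems and Future Research}\label{sec:open}

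We have not classified all varieties of semigroups in which right pseudo-finiteness forces a completely simple minimal ideal. Omitting $A_2$ is sufficient, by Theorem~\ref{thm:identity}, and omitting $A_2^1$ is necessary, by Proposition~\ref{prop:power}. Between these bounds both behaviours occur. The variety generated by $\Sigma$ lacks the property. The variety generated by $A_2$ has it, by Theorem~\ref{thm:evar}, as it satisfies \eqref{eq:shift}: the two sides have the same first letter, last letter and two-letter factors. Is there a finite list of obstructions, necessarily including infinite semigroups, at least for finitely based varieties?

The examples in \cite[Corollaries 8.4 and 8.7]{GMQR} are pseudo-finite on both sides, whereas for $M(Y)$ we have used only one side. Which varieties of monoids contain a monoid that is both left and right pseudo-finite and has no minimal ideal?

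Finally, Theorem~\ref{thm:main} shows that an $E$-solid simple semigroup with an idempotent can be the minimal ideal of a right pseudo-finite monoid only if it is completely simple. Corollary~\ref{cor:whichsimple} identifies the orthodox ones that occur. It would be interesting to have a criterion, in terms of the sandwich matrix, that deals with the remaining completely simple semigroups.

\end{document}
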